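\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title{A Short Proof of the Adaptive Sensing Lower Bound\\
for Detection of Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro, Lugosi and Savalle established a minimax lower bound for detecting
a group of positively correlated Gaussian coordinates from adaptively chosen
measurements. We give a short, self-contained proof of a slightly stronger
bound. Because a correlation matrix has determinant at most one, the
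determinants can be dropped from the likelihood ratio. A single trace then
gives both regimes of the bound, and one application of Jensen's inequality
gives the risk. We also show, with an elementary sequential test, that for
intervals and correlations at most $1/2$ the exponent is optimal up to a
constant factor.
\end{abstract}

\section{Introduction}

A weak signal shared by a few sensors may leave the distribution of each
sensor unchanged, and show only in the way their readings vary together. An
experimenter with a limited number of readings can try to find it by returning
to the sensors that look suspicious. Castro, Lugosi and Savalle \cite{CLS}
studied how much this freedom is worth. Their Theorem~1 bounds from below the
risk of every such procedure. The purpose of this paper is to give a simpler
proof of that theorem.

\subsection{Model}

Let $0<\rho<1$ and $S\subseteq[n]=\{1,\ldots,n\}$. The vectors
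$U^1,U^2,\ldots\in\R^n$ are independent, centered and Gaussian, with
coordinates of unit variance. Two distinct coordinates have correlation $\rho$
if both lie in the \emph{contaminated set} $S$, and are uncorrelated otherwise.
The hypotheses are
\[
H_0:\ S=\emptyset,\qquad\qquad H_1:\ S\in\CC,
\]
where, for a given $k\in[n]$, the class $\CC$ is one of the following:
\begin{itemize}
\item \textbf{$k$-sets}: the subsets of $[n]$ with $k$ elements;
\item \textbf{$k$-intervals}: the sets of $k$ consecutive elements of $[n]$;
\item \textbf{disjoint $k$-intervals}: the sets $\{(j-1)k+1,\ldots,jk\}$ with
$1\le j\le\lfloor n/k\rfloor$.
\end{itemize}

\subsection{Adaptive Sensing and Testing}

Fix an integer budget $M$ and put $m=M/n$. In round $t=1,\ldots,M$, a sensing
strategy $\AA$ selects a possibly empty set $A^t\subseteq[n]$, using the earlier
queries and observations and possibly independent randomization. It then
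observes $U^t_{A^t}=(U^t_i)_{i\in A^t}$. The queries must satisfy
$\sum_t|A^t|\le M$. A test $\phi\in\{0,1\}$ is a measurable function of the
whole history. Writing $\P_0$ and $\P_S$ for the laws of that history, the risk
and the minimax risk are
\[
R(\AA,\phi)=\P_0(\phi=1)+\max_{S\in\CC}\P_S(\phi=0),
\qquad R^*=\inf_{\AA,\phi}R(\AA,\phi).
\]

\subsection{Related Work}

Detection of correlations from fully observed vectors was analyzed by
Arias-Castro, Bubeck and Lugosi \cite{ABL1,ABL2}. Under adaptive sensing,
\cite[Theorem~1]{CLS} states that, for the three classes above,
\begin{equation}\label{eq:CLS}
R^*\ge\frac14\exp\bigl(-mkD(\rho,k)\bigr),\qquad
D(\rho,k)=\min\left[\frac{\rho}{2(1-\rho)},\ \rho^2(k+1)\right].
\end{equation}
The proof there assumes $\rho\le1/2$. For intervals it also assumes that $k$
divides $n$, with a footnote replacing $mk$ by $2mk$ otherwise. It passes from
the risk to the Kullback--Leibler (KL) divergence by the Bretagnolle--Huber
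inequality \cite{BH}, \cite[Lemma~2.6]{Tsy}, and splits the divergence over
rounds. It then computes the divergence of one round exactly, and estimates it
twice, once for each term of $D$, using several logarithmic inequalities.
Finally, it invokes a lemma on max--min budget allocation
\cite[Lemma~3.1]{Castro}. We are not aware of another proof. Later work of Liu
and Bubeck \cite{LB} in the same sensing model concerns identification of the
most correlated subset.

We keep one idea from that argument: compare the null with a single
alternative that receives few measurements under the null. The authors of
\cite{CLS} took it from Castro's work on detection of means \cite{Castro}, which
in turn credits Chernoff \cite{Chernoff}. Two of our steps also have classical
counterparts. The trace that we compute equals Jeffreys' symmetrized divergence
for one round \cite{Jeffreys}. Our last step amounts to a one-line proof of a
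Bretagnolle--Huber inequality with constant $1/e$. That inequality is known with
better constants \cite[Section~8.3]{GMS}, and several earlier proofs of it,
surveyed in \cite{Canonne}, also use Jensen's inequality. None of these results
is needed below.

\subsection{Results and Contributions}

Section~\ref{sec:lb} contains the new proof. It gives a larger constant and a
smaller exponent than \eqref{eq:CLS}, in every case treated by the proof in
\cite{CLS}. Table~\ref{tbl} lists what has been replaced.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
step & in \cite{CLS} & here\\ \hline
one round & exact KL formula and two estimates & $\det\le1$ and one trace\\
choice of $S$ & class complexity and a cited lemma & pigeonhole principle\\
passage to the risk & cited Bretagnolle--Huber inequality & one Jensen inequality
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tbl}
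\end{table}

The later sections are complements. Section~\ref{sec:tests} gives a matching
test for intervals, which avoids the $\log\log(n/k)$ factor in the sufficient
conditions of \cite{CLS}. Section~\ref{sec:unnorm} treats the unnormalized model,
and Section~\ref{sec:disc} is a discussion. Section~\ref{sec:comp} examines the
two side conditions mentioned above: divisibility can be dropped at no cost,
whereas some restriction on $\rho$ is necessary for \eqref{eq:CLS} to be true.

\subsection{Notation}

Expectation under $\P_0$ is denoted by $\E_0$. We write $\one$ for the all-ones
vector and $\Gamma_s=(1-\rho)I+\rho\one\one^T$ for the $s\times s$ covariance
matrix of $s$ contaminated coordinates. When $s=0$, determinants equal one, and
traces and quadratic forms equal zero.

\section{Lower bounds}\label{sec:lb}

For a given strategy and $S\in\CC$, let $s_t=|A^t\cap S|$ and
$V_t=U^t_{A^t\cap S}$. The rule that selects the queries is the same under both
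hypotheses. The coordinates outside $S$ also have the same law under both, and
are independent of those inside. Hence the likelihood ratio of the history is a
product of ratios of Gaussian densities:
\begin{equation}\label{eq:L}
L=\frac{\mathrm d\P_S}{\mathrm d\P_0}
=e^{-Q}\prod_{t=1}^M(\det\Gamma_{s_t})^{-1/2},
\qquad
Q=\frac12\sum_{t=1}^M V_t^T(\Gamma_{s_t}^{-1}-I)V_t .
\end{equation}
Put $q=mk$ for $k$-sets, and $q=M/\lfloor n/k\rfloor$ for the two classes of
intervals. In the latter case $q=mk$ when $k$ divides $n$, and $q<2mk$ always.

\begin{thm}\label{thm:lb}
For each of the three classes and every $0<\rho<1$,
\[
R^*\ge\frac1e\exp\bigl(-q\,\Delta(\rho,k)\bigr),
\qquad\text{where}\quad
\Delta(\rho,k)=\frac{\rho}{2(1-\rho)}\cdot\frac{(k-1)\rho}{1+(k-1)\rho}.
\]
\end{thm}

\begin{proof}
Fix $(\AA,\phi)$. Under the null, the expected numbers of measurements of the
$n$ coordinates add up to at most $M$. Let $S$ consist of the $k$ coordinates
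least measured in expectation or, for the interval classes, be the least
measured of the $\lfloor n/k\rfloor$ disjoint intervals. Then $S\in\CC$ and
$\E_0\sum_t s_t\le q$.

For $1\le s\le k$, the eigenvalues of $\Gamma_s$ are $1-\rho$, repeated $s-1$
times, and $1+(s-1)\rho$. Their mean is one, so their product is at most one,
and \eqref{eq:L} gives $L\ge e^{-Q}$. Moreover,
\begin{equation}\label{eq:trace}
\frac12\trace(\Gamma_s^{-1}-I)
=\frac12\left[\frac{(s-1)\rho}{1-\rho}-\frac{(s-1)\rho}{1+(s-1)\rho}\right]
=s\,\Delta(\rho,s)\le s\,\Delta(\rho,k).
\end{equation}
Under the null, $V_t$ is standard normal given $A^t$, so the $t$-th term of $Q$
has conditional mean $\frac12\trace(\Gamma_{s_t}^{-1}-I)$. Summing over $t$
yields $\E_0Q\le q\,\Delta(\rho,k)$.

Both $1$ and $L$ are at least $Le^{-L}\ge e^{-Q-L}$. By Jensen's inequality and
$\E_0L=1$,
\begin{equation}\label{eq:jensen}
R(\AA,\phi)\ge\E_0\bigl[\phi+(1-\phi)L\bigr]
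\ge\E_0\,e^{-Q-L}\ge e^{-\E_0Q-1},
\end{equation}
which proves the theorem.
\end{proof}

\begin{cor}[Castro, Lugosi and Savalle]\label{cor:lb}
If $\rho\le1/2$, then $R^*\ge\frac14\exp(-qD(\rho,k))$ for each of the three
classes. In particular, $R^*\to0$ requires $mkD(\rho,k)\to\infty$.
\end{cor}

\begin{proof}
The second factor of $\Delta$ is at most $1$ and at most $(k-1)\rho$, and the
first is at most $\rho$. Hence $\Delta\le D$.
\end{proof}

This is \cite[Theorem~1]{CLS} together with its footnote. The corollary remains
true for $1/2\le\rho\le1-1/(2k)$. Indeed, in that range
$2\rho(1-\rho)(k+1)\ge(2k-1)(k+1)/(2k^2)\ge1$, so $D$ equals its first term and
again $\Delta\le D$. In the asymptotic setting of \cite{CLS}, where
$mk\to\infty$, the necessary condition holds without any restriction on $\rho$,
since $D>1/2$ when $\rho>1/2$.

\section{Adaptive tests}\label{sec:tests}

We now check that dropping the determinants loses at most a constant factor in
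the exponent. The test examines candidate blocks one after another with a
one-sided version of Wald's sequential test \cite{Wald}. This is a standard way
to search among many populations \cite{LPXG,MTN}, and sequential tests were
applied to structured signals in \cite{TC}. The idea of measuring only about
$1/\rho$ coordinates of each block is from \cite[Section~3.1]{CLS}.

Let $k\ge3$, $\ell=\lceil k/2\rceil$ and $N=\lfloor n/\ell\rfloor\le2n/k$. Set
\[
p=\min(\ell,\lceil1/\rho\rceil)\ge2,\qquad
\theta=(p-1)\rho<1,\qquad
T=\lfloor M/p\rfloor,\qquad
x=\frac{\theta^2T}{54N}.
\]
The blocks are $B_j=\{(j-1)\ell+1,\ldots,(j-1)\ell+p\}$ for $j\in[N]$. Since
$k\ge2\ell-1$, every $k$-interval contains a block. Querying $B_j$ in round $t$
gives $Y_t=p^{-1/2}\sum_{i\in B_j}U_i^t$, which has law $\NN(0,1)$ under the null
and $\NN(0,1+\theta)$ if $B_j\subseteq S$. The ratio of the second density to
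the first is
\[
\Lambda(y)=(1+\theta)^{-1/2}\exp\left(\frac{\theta y^2}{2(1+\theta)}\right)
\ge\frac12 .
\]
The \emph{score} of a block is the product of $\Lambda(Y_t)$ over the rounds
spent on it. Starting with $B_1$, query the current block until its score falls
below $e^{-x}$, then dismiss it and move to the next. Accept the null if all $N$
blocks are dismissed within $T$ rounds. Otherwise stop after round $T$ and
reject.

\begin{prop}\label{prop:ub}
Let $k\ge3$ and $\kappa=mk\min(\rho,k\rho^2)$. For both classes of intervals,
this procedure has risk at most $3e^{-\kappa/864}$.
\end{prop}

\begin{proof}
Under the alternative, acceptance requires dismissing a fixed block
$B_j\subseteq S$. Let $E_r\subseteq\R^r$ be the set of sequences whose score
first falls below $e^{-x}$ at step $r$. By the definition of the score, the
probability of $E_r$ under $\NN(0,1+\theta)^{\otimes r}$ is at most $e^{-x}$
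times its probability under $\NN(0,1)^{\otimes r}$. The latter probabilities add
up to at most one, so the type II error is at most $e^{-x}$.

Under the null, $Y_1,\ldots,Y_T$ are independent standard normals, if we complete
the sequence with fresh variables after an early stop. A Gaussian integral gives
\[
\E_0\sqrt{\Lambda(Y_t)}
=\left(1-\frac{\theta^2}{(2+\theta)^2}\right)^{1/4}\le e^{-\theta^2/36}.
\]
No score ever falls below $e^{-x}/2$, so rejection implies
$\prod_{t\le T}\Lambda(Y_t)\ge(e^{-x}/2)^N$. By Markov's inequality applied to
the square root of this product, the type I error is at most
\[
(2e^x)^{N/2}e^{-\theta^2T/36}=(\sqrt2\,e^{-x})^N .
\]
Being a probability, it is therefore at most $\sqrt2\,e^{-x}$.

Finally, $\theta^2/p\ge p\rho^2/4\ge\min(\rho,k\rho^2)/8$ and
$T/N\ge mk/(2p)-1$. Thus $x\ge\kappa/864-1/54$, and the risk is at most
$(1+\sqrt2)e^{-x}\le3e^{-\kappa/864}$.
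\end{proof}

For $\rho\le1/2$ we have $\Delta\le\min(\rho,k\rho^2)$. For intervals with
$k\ge3$, Theorem~\ref{thm:lb} and Proposition~\ref{prop:ub} therefore give
\[
e^{-1-2\kappa}\le R^*\le3e^{-\kappa/864},
\]
and $R^*\to0$ if and only if $\kappa\to\infty$. By comparison, the conditions of
\cite[Proposition~3]{CLS} ask that $\kappa$ be at least a constant times
$\log\log(n/k)$.

\section{Unnormalized correlation model}\label{sec:unnorm}

In the variant studied in \cite[Section~4]{CLS}, $\Gamma_s$ is replaced by
$\bar\Gamma_s=I+\rho\one\one^T$. Now $\det\bar\Gamma_s=1+s\rho\le e^{s\rho}$, so
$L\ge e^{-Q}$ holds once we add $s_t\rho/2$ to the $t$-th term of $Q$. When
$s_t=s$, that term has conditional mean
\[
\frac12\left[s\rho-\frac{s\rho}{1+s\rho}\right]
\le s\,\frac{k\rho^2}{2(1+k\rho)} .
\]
The rest of the proof is unchanged. Hence Theorem~\ref{thm:lb} holds in this
model with $k\rho^2/(2+2k\rho)\le\frac12\min(\rho,k\rho^2)$ in place of $\Delta$.

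\section{Discussion}\label{sec:disc}

The two terms of $D$ reflect the two regimes of the rational function $\Delta$.
For $k\ge2$ and $\rho\le1/2$, it is of order $k\rho^2$ when $k\rho$ is small, and
levels off at order $\rho$ when $k\rho$ is large. The same formula explains why
blocks of about $1/\rho$ coordinates suffice: beyond that size,
$\Delta(\rho,s)$, which bounds the information per measurement, grows only by a
constant factor.

Our upper bound uses the interval structure and knowledge of $k$ and $\rho$. We
do not address the question, raised in \cite{CLS}, of whether the lower bound is
tight for $k$-sets.

\section{Proofs and computations}\label{sec:comp}

This section goes beyond the cases proved in \cite{CLS} and is not used above.

\subsection{Intervals when $k$ does not divide $n$}

For $\rho\le1/2$, inequality \eqref{eq:CLS} holds for all $n$ and $k$, without
the factor two of the footnote. To see this, keep the determinants, and use
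\eqref{eq:jensen} with $-\log L$ in place of $Q$. A round with $s_t=s\ge1$
contributes to $-\log L$ a term with conditional mean $K_s$, where
\[
2K_s=(s-1)g(-\rho)+g((s-1)\rho),\qquad g(u)=\log(1+u)-\frac{u}{1+u}.
\]
We have $g'(u)=u/(1+u)^2\le\min(1/4,u)$ for $u\ge0$, and
$\log(1-\rho)\le-\rho-\rho^2/2$. Hence
\[
\frac{2K_s}{s}\le\frac{\rho^2(1+\rho)}{2(1-\rho)}
+\min\left[\frac\rho4,\ \frac{(k-1)\rho^2}{2}\right].
\]
With the first entry of the minimum, the right side equals
$\frac{\rho}{2(1-\rho)}\cdot\frac{1+\rho+2\rho^2}{2}\le\frac{\rho}{2(1-\rho)}$.
With the second, it is at most $(k+2)\rho^2/2\le(k+1)\rho^2$. So $K_s\le sD/2$,
and $\E_0[-\log L]\le qD/2\le mkD$, as required.

\subsection{Correlations close to one}

Inequality \eqref{eq:CLS} cannot hold for every $\rho<1$. Fix $M\ge n\ge k\ge2$.
Observe $U^1$ in full, and reject if two of its coordinates differ by at most
$\eta=(1-\rho)^{1/4}$. By the union bound the type I error is at most $n^2\eta$.
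By Chebyshev's inequality the type II error is at most
$2(1-\rho)/\eta^2=2\eta^2$. Thus $R^*\to0$ as $\rho\to1$, whereas the right side
of \eqref{eq:CLS} stays above $\frac14e^{-mk(k+1)}$. Theorem~\ref{thm:lb}, in
which $\Delta\to\infty$ as $\rho\to1$, is valid on the whole range.

\end{document}
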